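\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\real}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\no}{\mathbb{N}_0}
\newcommand{\Gp}{\mathcal{G}_p}
\newcommand{\eb}{\hookrightarrow}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\Mf}{\mathcal{M}_{\varphi,p}}
\newcommand{\Nf}{\mathcal{N}^{s}_{\varphi,p,q}}
\newcommand{\Ef}{\mathcal{E}^{s}_{\varphi,p,q}}
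\newcommand{\Ea}{\mathcal{E}^{s_1}_{\varphi_1,p_1,q_1}}
\newcommand{\Eb}{\mathcal{E}^{s_2}_{\varphi_2,p_2,q_2}}
\newcommand{\Af}{A^{s,\varphi}_{p,q}}
\newcommand{\Bf}{B^{s,\varphi}_{p,q}}
\newcommand{\Ff}{F^{s,\varphi}_{p,q}}
\newcommand{\Ba}{B^{s_1,\varphi_1}_{p_1,q_1}}
\newcommand{\Bb}{B^{s_2,\varphi_2}_{p_2,q_2}}
\newcommand{\Fa}{F^{s_1,\varphi_1}_{p_1,q_1}}
\newcommand{\Fb}{F^{s_2,\varphi_2}_{p_2,q_2}}
\newcommand{\af}{a^{s,\varphi}_{p,q}}
\newcommand{\ba}{b^{s_1,\varphi_1}_{p_1,q_1}}
\newcommand{\bb}{b^{s_2,\varphi_2}_{p_2,q_2}}
\newcommand{\fa}[1]{f^{s_1,\varphi_1}_{p_1,#1}}
\newcommand{\fb}[1]{f^{s_2,\varphi_2}_{p_2,#1}}

\begin{document}

\title{Sharp embeddings of generalised Morrey smoothness spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the embedding $\Ea(\rd)\eb\Eb(\rd)$ of generalised Triebel-Lizorkin-Morrey spaces for all admissible parameters. This closes the gap left by Haroske, Liu, Moura and Skrzypczak in the case $p_1<p_2$. More generally, we give necessary and sufficient conditions for every embedding between two spaces from the scales $\Bf(\rd)$ and $\Ff(\rd)=\Ef(\rd)$, including those of Franke-Jawerth type. For power functions $\varphi$ this settles an open limiting case for the Besov-type spaces $B^{s,\tau}_{p,q}(\rd)$. Finally we determine when these spaces are embedded into $L_\infty(\rd)$ and into $C(\rd)$. The two answers are different.
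\end{abstract}

\section*{Introduction}

This paper deals with smoothness spaces modelled on the generalised Morrey spaces $\Mf(\rd)$, cf. \cite{nak94}. Here $0<p<\infty$, and $\varphi$ belongs to the class $\Gp$ of positive non-decreasing functions for which $t^{-d/p}\varphi(t)$ is non-increasing. The Besov-Morrey and Triebel-Lizorkin-Morrey spaces $\Nf(\rd)$ and $\Ef(\rd)$ in this setting are due to Nakamura, Noi and Sawano \cite{nns16}. The Besov-type and Triebel-Lizorkin-type spaces $\Bf(\rd)$ and $\Ff(\rd)$ are due to Haroske and Liu \cite{hl23}, and one has $\Ff(\rd)=\Ef(\rd)$. Power functions $\varphi$ lead back to the spaces used by Kozono and Yamazaki \cite{ky94} for the Navier-Stokes equations, and to the spaces $B^{s,\tau}_{p,q}(\rd)$, $F^{s,\tau}_{p,q}(\rd)$ of \cite{ysy10}.

Embeddings within the scale $\Nf(\rd)$ were characterised in \cite{hms22}. For the scale $\Ef(\rd)$ the case of power functions was solved in \cite{hs14}, and general $\varphi$ were treated by Haroske, Liu, Moura and Skrzypczak \cite{hlms}. They settled the case $p_1\ge p_2$. For $p_1<p_2$ they found a necessary condition and a sufficient one, and showed that these agree when $\varphi_1$ is equivalent near the origin to a particular power. For the scale $\Bf(\rd)$ they obtained partial results and left the characterisation open. On bounded domains the latter problem has since been solved for $p_1\ge p_2$ in \cite{hms26}. For $p_1<p_2$ one limiting case has remained open even for power functions, see \cite{yhsy,ghs}.

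To describe our results, normalise $\varphi_1(1)=\varphi_2(1)=1$, let $\varrho=\min(1,\frac{p_1}{p_2})$, and put
\begin{equation}\label{Kr}
K_r=\sup_{\nu\in\zz}\ \frac{\varphi_2(2^{-\nu})}{\varphi_1(2^{-\nu})^\varrho}\,
\Big\|\big\{2^{j(s_2-s_1)}\varphi_1(2^{-j})^{\varrho-1}\big\}_{j\ge\max(\nu,0)}\,\Big|\,\ell_r\Big\|,\qquad 0<r\le\infty .
\end{equation}
Theorem~\ref{thm-E} states that $\Ea(\rd)\eb\Eb(\rd)$ holds if, and only if, $K_\infty<\infty$, with $q_1\le q_2$ in case of $s_1=s_2$. Nothing is assumed beyond what is needed to define the spaces.

For $\Ba(\rd)\eb\Bb(\rd)$ the criterion is $K_r<\infty$ with $\frac1r=(\frac1{q_2}-\frac{\varrho}{q_1})_+$, except for part of the line $s_1-\frac d{p_1}=s_2-\frac d{p_2}$, see Theorem~\ref{thm-B}. On that part we also obtain a necessary and sufficient condition. It involves an extremal problem for numerical sequences, which we do not evaluate in closed form for every $\varphi_1$. Theorem~\ref{thm-FJ} covers all embeddings between a $B$-space and an $F$-space. Its main point is that for $s_1>s_2$ the space $\Ff(\rd)$ can be replaced by $B^{s,\varphi}_{p,p}(\rd)$, both as a source and as a target. Mixed embeddings involving $\Nf(\rd)$ are not considered here.

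In Theorem~\ref{thm-C} we characterise the embeddings of $\Bf(\rd)$ and $\Ef(\rd)$ into $L_\infty(\rd)$, and into the space $C(\rd)$ of bounded uniformly continuous functions. The partial result in \cite{hlms} contains a condition on $\varphi$ at infinity which was expected there to be removable. It can be removed for $L_\infty(\rd)$, but not for $C(\rd)$.

Section~\ref{sec-pre} contains the definitions and the decomposition theorems that we quote. In Section~\ref{sec-seq} we prove the results on sequence spaces, and in Section~\ref{sec-emb} the embedding theorems, together with examples. Statement numbers in \cite{hlms} refer to the arXiv version.

\section{Preliminaries}\label{sec-pre}

We write $a_+=\max(a,0)$ and $\one=(1,\dots,1)\in\rd$. The notation $A\lesssim B$ means $A\le cB$ with $c$ independent of the relevant variables, and $A\sim B$ means $A\lesssim B\lesssim A$. The dyadic cube $Q_{j,m}=2^{-j}(m+[0,1)^d)$, $j\in\zz$, $m\in\zz^d$, is said to have \emph{level} $j$, and $\chi_{j,m}$ is its characteristic function. The letters $P,Q,R,S$ denote dyadic cubes, $j_P$ is the level of $P$, and $\ell(P)=2^{-j_P}$. We put
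\[
\av{g}{p,P}=\Big(\frac1{|P|}\int_P|g(x)|^p\,\mathrm{d}x\Big)^{1/p},
\]
and $\EE_jg$ is the function which on each cube of level $j$ equals the mean of $g$ over that cube.

\subsection{Generalised Morrey smoothness spaces}

Let $0<p<\infty$ and $\varphi\in\Gp$. We always assume $\varphi(1)=1$. The space $\Mf(\rd)$ has the quasi-norm $\sup_P\varphi(\ell(P))\av{g}{p,P}$. We shall use the numbers and the sets
\begin{equation}\label{W}
W_j=\frac{2^{-jd/p}}{\varphi(2^{-j})},\quad j\in\zz,\qquad I_k=\{j\in\no:\ 2^{-k-1}<W_j\le2^{-k}\},\quad k\in\no .
\end{equation}
Since $\varphi\in\Gp$, the sequence $W_j$ is non-increasing and $2^{jd/p}W_j$ is non-decreasing. As $W_0=1$, the $I_k$ form a partition of $\no$ into consecutive intervals, which may be empty or infinite.

Fix $\theta_0\in\mathcal S(\rd)$ with $\theta_0(\xi)=1$ for $|\xi|\le1$ and $\theta_0(\xi)=0$ for $|\xi|\ge\frac32$. Let $\theta_j=\theta_0(2^{-j}\cdot)-\theta_0(2^{1-j}\cdot)$ for $j\in\nat$, and $\Delta_jf=(\theta_j\widehat f)^\vee$.

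\begin{definition}
Let $s\in\real$, $0<p<\infty$, $0<q\le\infty$ and $\varphi\in\Gp$. The spaces $\Bf(\rd)$, $\Ff(\rd)$ and $\Ef(\rd)$ consist of all $f\in\mathcal S'(\rd)$ for which, respectively,
\begin{align*}
&\sup_P\ \varphi(\ell(P))\,\big\|\{2^{js}\av{\Delta_jf}{p,P}\}_{j\ge(j_P)_+}\,|\,\ell_q\big\|,\\
&\sup_P\ \varphi(\ell(P))\,\big\langle\|\{2^{js}\Delta_jf\}_{j\ge(j_P)_+}\,|\,\ell_q\|\big\rangle_{p,P},\\
&\sup_P\ \varphi(\ell(P))\,\big\langle\|\{2^{js}\Delta_jf\}_{j\ge0}\,|\,\ell_q\|\big\rangle_{p,P}
\end{align*}
is finite. For the last two spaces with $q<\infty$ it is required that, for some $C,\varepsilon>0$,
\begin{equation}\label{intc}
\varphi(t_1)\le C\,(t_1/t_2)^\varepsilon\,\varphi(t_2),\qquad 0<t_1\le t_2 .
\end{equation}
We write $\Af(\rd)$ for either $\Bf(\rd)$ or $\Ff(\rd)$.
\end{definition}

\begin{remark}
One has $\Ef(\rd)=\Ff(\rd)$ with equivalent quasi-norms, see \cite{nns16} and \cite[Theorem~3.1]{hlms}. The choice $\varphi(t)=t^{d(1/p-\tau)}$, $0\le\tau\le\frac1p$, gives the spaces $A^{s,\tau}_{p,q}(\rd)$, and $\tau=0$ gives the classical spaces $A^s_{p,q}(\rd)$.
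\end{remark}

\subsection{Wavelet and atomic decomposition}

For $\lambda=\{\lambda_{j,m}\}_{j\in\no,m\in\zz^d}$ let $\lambda_j=\sum_m|\lambda_{j,m}|\chi_{j,m}$. The sequence spaces $b^{s,\varphi}_{p,q}$ and $f^{s,\varphi}_{p,q}$, jointly denoted by $\af$, are defined by the quasi-norms of $\Bf(\rd)$ and $\Ff(\rd)$ with $\lambda_j$ in place of $\Delta_jf$. We use them for all $\varphi\in\Gp$, whether or not \eqref{intc} holds. Taking $P$ of level $j$, and using Minkowski's inequality, one gets
\begin{gather}
2^{js}\lambda_j\le\varphi(2^{-j})^{-1}\|\lambda\,|\,\af\|,\label{sup}\\
b^{s,\varphi}_{p,\min(p,q)}\eb f^{s,\varphi}_{p,q}\eb b^{s,\varphi}_{p,\max(p,q)} .\label{bfb}
\end{gather}
In particular $f^{s,\varphi}_{p,p}=b^{s,\varphi}_{p,p}$. Let $x_{j,m}=2^{j(s-d/p)}|\lambda_{j,m}|$, and let $\|x_j\,|\,\ell_u(P)\|$ be the $\ell_u$ quasi-norm of the $x_{j,m}$ with $Q_{j,m}\subset P$. Then
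\begin{equation}\label{bW}
\|\lambda\,|\,b^{s,\varphi}_{p,q}\|=\sup_P\ W_{j_P}^{-1}\,\big\|\{\|x_j\,|\,\ell_p(P)\|\}_{j\ge(j_P)_+}\,|\,\ell_q\big\| .
\end{equation}
Two simple facts will be used without comment. By monotone convergence it suffices to prove embeddings for sequences with finitely many non-zero levels. If all cubes carrying a non-zero coefficient lie in $P$, then only subcubes of $P$ matter in the quasi-norms, because $t^{-d/p}\varphi(t)$ is non-increasing.

Let $\psi$ and $\psi^G$, $G=1,\dots,2^d-1$, be the compactly supported Daubechies scaling function and wavelets on $\rd$. The following is taken from \cite[Theorems~2.5--2.7]{hlms}. Part (ii) is a special case of the atomic decomposition of \cite{hl23}.

\begin{theorem}\label{thm-wav}
Let a space $\Af(\rd)$ be given.
\begin{enumerate}[\bfseries\upshape (i)]
\item If the wavelets are sufficiently smooth, then $f\in\mathcal S'(\rd)$ belongs to $\Af(\rd)$ if, and only if,
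\[
f=\sum_m\lambda^0_m\,\psi(\cdot-m)+\sum_G\sum_{j\in\no}\sum_m\lambda^G_{j,m}\,\psi^G(2^j\cdot-m)\quad\text{in }\mathcal S'(\rd)
\]
with $\|\sum_m\lambda_m^0\chi_{0,m}\,|\,\Mf(\rd)\|+\sum_G\|\lambda^G\,|\,\af\|<\infty$. The representation is unique, and this expression is an equivalent quasi-norm.
\item If $\omega\in C_c^\infty((-1,1)^d)$ has sufficiently many vanishing moments and $\lambda\in\af$, then $f=\sum_{j,m}\lambda_{j,m}\,\omega(2^j\cdot-m+\one)$ converges in $\mathcal S'(\rd)$, and $\|f\,|\,\Af(\rd)\|\lesssim\|\lambda\,|\,\af\|$.
\end{enumerate}
\end{theorem}

The term with $\lambda^0$ in (i) is the $\af$ quasi-norm of a sequence living on level $0$. Hence an embedding between two spaces of type $\Af(\rd)$ holds if, and only if, it holds for the corresponding sequence spaces.

\section{Embeddings of sequence spaces}\label{sec-seq}

\subsection{Some preparation}

From now on, until the end of Section~\ref{sec-FJ}, let $s_i\in\real$, $0<p_i<\infty$, $0<q_i\le\infty$ and $\varphi_i\in\mathcal G_{p_i}$, $i=1,2$. We abbreviate
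\begin{gather*}
\sigma=s_1-s_2,\qquad\delta=\frac d{p_1}-\frac d{p_2},\qquad\varrho=\min\Big(1,\frac{p_1}{p_2}\Big),\\
\phi_j=\varphi_1(2^{-j}),\qquad\gamma_\nu=\varphi_2(2^{-\nu})\phi_\nu^{-\varrho},\qquad\beta_j=2^{-j\sigma}\phi_j^{\varrho-1},
\end{gather*}
so that $K_r=\sup_\nu\gamma_\nu\|\{\beta_j\}_{j\ge\nu_+}\,|\,\ell_r\|$. The numbers $W_j$ and the sets $I_k$ refer to $(\varphi_1,p_1)$. A sequence $\lambda$ is described by the step functions $g_j=2^{js_1}\lambda_j$. Thus $2^{js_2}\lambda_j=2^{-j\sigma}g_j$.

The necessary conditions below are essentially contained in \cite{hms22,hlms}. We include the short proof.

\begin{lemma}\label{lem-nec}
Assume that $\ba$ or $\fa{q_1}$ is embedded into $\bb$ or $\fb{q_2}$. Then $K_\infty<\infty$, hence $\sigma\ge0$. If $\sigma=0$, then $q_1\le q_2$.
\end{lemma}

\begin{proof}
Let $P$ have level $\nu$, and let $j\ge\nu_+$ and $\nu\le\mu\le j$. Choose one cube of level $j$ in each subcube of $P$ of level $\mu$. Let $g_j$ be the characteristic function of their union, which has density $\vartheta=2^{(\mu-j)d}$ in $P$, and let all other levels vanish. Subcubes of level $n\le\mu$ contribute at most $\phi_\nu\vartheta^{1/p_1}$ to the source quasi-norm. Those of level $\mu<n\le j$ contribute at most $\phi_n2^{(n-j)d/p_1}\le\phi_j$. Thus
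\[
2^{-j\sigma}\varphi_2(2^{-\nu})\,\vartheta^{1/p_2}\lesssim\max(\phi_\nu\vartheta^{1/p_1},\phi_j).
\]
If $p_1\ge p_2$, take $\vartheta=1$. If $p_1<p_2$, take $\vartheta\sim(\phi_j/\phi_\nu)^{p_1}$, which is possible since this number lies in $[2^{(\nu-j)d},1]$. In both cases we get $\gamma_\nu\beta_j\lesssim1$, that is, $K_\infty<\infty$. As $\gamma_0=1$ and $\beta_j\ge2^{-j\sigma}$, this forces $\sigma\ge0$.

If $\sigma=0$ and $g_j=c_j\chi_{0,0}$ with $c_j\ge0$, then the two quasi-norms are $\|c\,|\,\ell_{q_1}\|$ and $\|c\,|\,\ell_{q_2}\|$. Hence $q_1\le q_2$.
\end{proof}

Next we recall the dyadic form of a martingale inequality of Garsia and Neveu, cf. \cite{gar}.

\begin{lemma}\label{lem-GN}
Let $P$ have level $\nu$. For $j\ge\nu_+$ let $c_j\ge0$ be constant on the cubes of level $j$, with $c_j=0$ for large $j$. Put $U=\sum_{j\ge\nu_+}c_j$ and $U^*=\sup_{j\ge\nu_+}\EE_j(\sum_{k\ge j}c_k)$. Then, for $1<v<\infty$,
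\[
\int_PU^v\le v\int_PU^{v-1}U^*\qquad\text{and}\qquad\av{U}{v,P}\le v\,\av{U^*}{v,P}.
\]
\end{lemma}

\begin{proof}
Let $U_j=\sum_{k=\nu_+}^jc_k$ and $D_j=U_j^{v-1}-U_{j-1}^{v-1}\ge0$, where $U_{\nu_+-1}=0$. Then
\[
U^v\le v\sum_kc_kU_k^{v-1}=v\sum_jD_j\sum_{k\ge j}c_k .
\]
Since $D_j$ is constant on the cubes of level $j$, the inner sum may be replaced by its mean $\EE_j$ when we integrate over $P$. Together with $\sum_jD_j=U^{v-1}$ this gives the first estimate. The second follows by H\"older's inequality.
\end{proof}

\subsection{The fine index of the $f$-spaces}

\begin{proposition}\label{prop-fine}
Let $s_1>s_2$. Each of the embeddings
\[
\fa{q}\eb\bb\qquad\text{and}\qquad\ba\eb\fb{q}
\]
holds either for all $q\in(0,\infty]$ or for none.
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $Y=\bb$ and assume $\fa q\eb Y$ for some $q$. By monotonicity in $q$ it suffices to show $\fa\infty\eb Y$. We use the standard selection of principal cubes. Let $\lambda\in\fa\infty$, and let $g_Q$ be the value of $g_j$ on the cube $Q$ of level $j$. Going through the levels $j=0,1,\dots$, select $Q$ if $g_Q>0$ and $g_Q>2g_R$ for all selected $R\supsetneq Q$. Let $\lambda'$ agree with $\lambda$ on the selected cubes and vanish elsewhere, and let $g_j'=2^{js_1}\lambda_j'$.

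At each point the non-zero values $g_j'(x)$ at least double from one to the next. Hence $\|\{g'_j\}_{j\ge n}\,|\,\ell_q\|\lesssim\sup_{j\ge n}g_j$ for all $n\in\no$, and therefore
\[
\|\lambda'\,|\,Y\|\lesssim\|\lambda'\,|\,\fa q\|\lesssim\|\lambda\,|\,\fa\infty\| .
\]
On the other hand $g_j\le2\max_{i\le j}g_i'$. With $H_i=2^{is_2}\lambda_i'$ for $i\ge0$ and $H_i=0$ for $i<0$, this gives
\[
2^{js_2}\lambda_j\le2\sum_{k\ge0}2^{-k\sigma}H_{j-k}.
\]
For $P$ of level $\nu$ we have
\[
\varphi_2(2^{-\nu})\,\big\|\{\av{H_{j-k}}{p_2,P}\}_{j\ge\nu_+}\,|\,\ell_{q_2}\big\|\le(1+k)^{1/q_2}\|\lambda'\,|\,Y\| .
\]
Indeed, the terms with $j-k\ge\nu_+$ contribute at most $\|\lambda'\,|\,Y\|$ together. There are at most $k$ terms with $0\le j-k<\nu$, and each of them contributes at most $\|\lambda'\,|\,Y\|$, by \eqref{sup} and the monotonicity of $\varphi_2$. With $u=\min(1,p_2,q_2)$ we conclude that
\[
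\|\lambda\,|\,Y\|^u\le2^u\sum_{k\ge0}2^{-k\sigma u}(1+k)^{u/q_2}\|\lambda'\,|\,Y\|^u\lesssim\|\lambda\,|\,\fa\infty\|^u .
\]

\emph{Step 2.} Put $X=\ba$ and assume $X\eb\fb\infty$. It suffices to show $X\eb\fb u$ for $0<u<\min(p_1,p_2,q_1)$. Given $\lambda\in X$ with finitely many non-zero levels, define $\tilde\lambda$ by
\[
2^{js_1}\tilde\lambda_j=\tilde g_j=\Big(\sum_{k\ge0}2^{-k\sigma u}\,\EE_j(g_{j+k}^u)\Big)^{1/u}.
\]
For $j\ge(j_P)_+$ the inequalities of Minkowski and Jensen in $L_{p_1/u}(P)$ give
\[
\av{\tilde g_j}{p_1,P}^u\le\sum_{k\ge0}2^{-k\sigma u}\av{g_{j+k}}{p_1,P}^u .
\]
Minkowski's inequality in $\ell_{q_1/u}$ then yields $\|\tilde\lambda\,|\,X\|\lesssim\|\lambda\,|\,X\|$. Now apply Lemma~\ref{lem-GN} with $c_j=(2^{-j\sigma}g_j)^u$ and $v=p_2/u$. Since $\EE_j(\sum_{k\ge j}c_k)=(2^{-j\sigma}\tilde g_j)^u$, we obtain
\[
\|\lambda\,|\,\fb u\|\lesssim\|\tilde\lambda\,|\,\fb\infty\|\lesssim\|\tilde\lambda\,|\,X\|\lesssim\|\lambda\,|\,X\| .\qedhere
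\]
\end{proof}

\subsection{Reduction to numerical sequences for the $b$-spaces}

We show that the embedding $\ba\eb\bb$ can be tested on sequences which have, on each level $j$, a number $M_j$ of coefficients of one size $h_j$. We also determine which of these data can occur.

\begin{definition}\label{def-adm}
Let $\nu\in\zz$ and let $J$ be a finite set of integers $j\ge\nu_+$. A family $(h_j,M_j)_{j\in J}$ of real numbers is \emph{$\nu$-admissible} if
\begin{gather}
0\le h_j\le W_j,\qquad1\le M_j\le2^{(j-\nu)d},\qquad j\in J,\label{A1}\\
\big\|\{h_jM_j^{1/p_1}\}_{j\in J}\,|\,\ell_{q_1}\big\|\le W_\nu,\label{A2}
\end{gather}
and, in case of $p_1<q_1<\infty$, also
\begin{equation}\label{A3}
\sum_{j\in J,\ j\ge n}h_j^{q_1}M_j\le2^{(n-\nu)d}\,W_n^{q_1}\qquad\text{for all }n\ge\nu .
\end{equation}
Let $\Lambda_\nu$ be the supremum of $\|\{2^{j(\delta-\sigma)}h_jM_j^{1/p_2}\}_{j\in J}\,|\,\ell_{q_2}\|$ over all $\nu$-admissible families.
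\end{definition}

\begin{proposition}\label{prop-red}
One has $\ba\eb\bb$ if, and only if,
\begin{equation}\label{Lam}
\sup_{\nu\in\zz}\ 2^{\nu d/p_2}\varphi_2(2^{-\nu})\,\Lambda_\nu<\infty .
\end{equation}
\end{proposition}

\begin{proof}
We use \eqref{bW} with $x_{j,m}=2^{j(s_1-d/p_1)}|\lambda_{j,m}|$. A cube $P$ of level $\nu$ contributes to $\|\lambda\,|\,\bb\|$ the amount
\begin{equation}\label{target}
2^{\nu d/p_2}\varphi_2(2^{-\nu})\,\big\|\{2^{j(\delta-\sigma)}\|x_j\,|\,\ell_{p_2}(P)\|\}_{j\ge\nu_+}\,|\,\ell_{q_2}\big\| .
\end{equation}

\emph{Step 1.} We prove the sufficiency. Let $\|\lambda\,|\,\ba\|\le1$, with finitely many non-zero levels. Let $J$ be the set of all $j\ge\nu_+$ for which $x_j$ does not vanish on $P$. For $j\in J$ the function
\[
\tau\mapsto\log\|x_j\,|\,\ell_{1/\tau}(P)\|,\qquad\tau\ge0,
\]
is convex by H\"older's inequality. Its slopes lie between $0$ and $\log2^{(j-\nu)d}$, since $P$ has $2^{(j-\nu)d}$ subcubes of level $j$. Let $\log h_j+\tau\log M_j$ be a supporting line at $\tau=1/p_2$. Then $1\le M_j\le2^{(j-\nu)d}$ and
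\[
h_jM_j^{1/u}\le\|x_j\,|\,\ell_u(P)\|,\quad0<u\le\infty,\qquad\text{with equality for }u=p_2 .
\]
The choices $u=\infty$ and $u=p_1$ give \eqref{A1} and \eqref{A2}. If $p_1<q_1<\infty$, the choice $u=q_1$ gives
\[
\sum_{j\in J,\ j\ge n}h_j^{q_1}M_j\le\sum_{S\subset P,\ j_S=n}\ \sum_{j\ge n_+}\|x_j\,|\,\ell_{p_1}(S)\|^{q_1}\le2^{(n-\nu)d}W_n^{q_1}.
\]
So the family is $\nu$-admissible, and \eqref{target} is at most $2^{\nu d/p_2}\varphi_2(2^{-\nu})\Lambda_\nu$.

\emph{Step 2.} For the necessity, let a $\nu$-admissible family and a cube $P$ of level $\nu$ be given. Decreasing each $M_j$ by a factor of at most $2^d$, we may assume that $M_j=2^{(\mu_j-\nu)d}$ with integers $\nu\le\mu_j\le j$. For each $j\in J$ we shall choose one cube of level $j$ in every subcube of $P$ of level $\mu_j$, and put $x_{j,m}=h_j$ on the chosen cubes and $x_{j,m}=0$ elsewhere. Then $\|x_j\,|\,\ell_{p_2}(P)\|=h_jM_j^{1/p_2}$. In view of \eqref{target} it suffices to make the choice so that $\|\lambda\,|\,\ba\|\lesssim1$.

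Let $S\subset P$ have level $n$. If $\mu_j\ge n$, then $\|x_j\,|\,\ell_{p_1}(S)\|=h_j2^{(\mu_j-n)d/p_1}$, and by \eqref{A2}
\begin{equation}\label{spread}
\big\|\{h_j2^{(\mu_j-n)d/p_1}\}_{j\in J}\,|\,\ell_{q_1}\big\|\le2^{(\nu-n)d/p_1}W_\nu\le W_n .
\end{equation}
If $\mu_j<n\le j$, then $S$ contains at most one chosen cube of level $j$, so $\|x_j\,|\,\ell_{p_1}(S)\|$ is $0$ or $h_j\le W_n$. For $q_1=\infty$ any choice will therefore do.

\emph{Step 3.} Let $q_1<\infty$. We make the choice by greedy load balancing, in the manner of \cite{gra}. For each $j\in J$ place a token of type $j$ and weight $h_j^{q_1}$ in every subcube of $P$ of level $\mu_j$. For $\mu=\nu,\nu+1,\dots$ and each cube $R\subset P$ of level $\mu$, take the tokens in $R$ of type $j>\mu$ in order of \emph{decreasing} type. Move each of them to a child of $R$ that has so far received the least total weight. The tokens of type $j$ end in cubes of level $j$, and these are the chosen cubes.

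Fix $n\ge\nu$. Let $L(R)$ be the total weight of the tokens of type $\ge n$ that $R$ receives from its parent, with $L(P)=0$. If $R$ has level $\mu<n$ and $R'$ is a child of $R$, then
\[
L(R')\le2^{-d}\Big(L(R)+\sum_{j\ge n,\ \mu_j=\mu}h_j^{q_1}\Big)+W_n^{q_1}.
\]
Indeed, the tokens of type $\ge n$ are moved first. Just before $R'$ receives its last such token, its load is at most the average load of the children, and that token has weight at most $W_n^{q_1}$. Iterating from $P$ down to a cube $S$ of level $n$, we get
\[
L(S)\le\sum_{j\ge n,\ \mu_j<n}2^{(\mu_j-n)d}h_j^{q_1}+2W_n^{q_1}\le3W_n^{q_1}.
\]
For $q_1>p_1$ the last inequality follows from \eqref{A3}. For $q_1\le p_1$ it follows from \eqref{spread}, because $2^{(\mu_j-n)d}\le2^{(\mu_j-n)dq_1/p_1}$ when $\mu_j<n$. Now $L(S)$ is the sum of $\|x_j\,|\,\ell_{p_1}(S)\|^{q_1}$ over all $j\in J$ with $\mu_j<n\le j$. Together with \eqref{spread} and \eqref{bW} this gives $\|\lambda\,|\,\ba\|\le4^{1/q_1}$.
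\end{proof}

\section{Embeddings between generalised Morrey smoothness spaces}\label{sec-emb}

Whenever an $\mathcal E$-space or an $F$-space with finite fine index occurs, its function $\varphi$ is assumed to satisfy \eqref{intc}, as its definition requires.

\subsection{Embeddings within the scale $\Ef(\rd)$}

We first recall what is known. Let $\alpha_j=\sup_{\nu\le j}\gamma_\nu$, so that $K_\infty=\sup_{j\in\no}\alpha_j\beta_j$. The case $p_1\ge p_2$ of the theorem below is \cite[Theorem~4.3, Corollary~4.6]{hlms}. For $p_1<p_2$, \cite[Theorem~4.12]{hlms} shows that $K_\infty<\infty$ is necessary and that
\begin{equation}\label{old}
\sup_{j\in\no}\ 2^{j(s_2-s_1+(1-\varrho)d/\mathsf r)}\alpha_j<\infty
\end{equation}
is sufficient. Here $\mathsf r$, assumed finite, is the largest number for which $t^{-d/\mathsf r}\varphi_1(t)$ is non-increasing on $(0,1)$. The two conditions agree if $\varphi_1(t)\sim t^{d/\mathsf r}$ on $(0,1)$.

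\begin{theorem}\label{thm-E}
Let $s_i\in\real$, $0<p_i<\infty$, $0<q_i\le\infty$ and $\varphi_i\in\mathcal G_{p_i}$, $i=1,2$. Let $\varrho=\min(1,\frac{p_1}{p_2})$ and $\alpha_j=\sup_{\nu\le j}\varphi_2(2^{-\nu})\varphi_1(2^{-\nu})^{-\varrho}$. Then
\[
\Ea(\rd)\eb\Eb(\rd)
\]
if, and only if,
\begin{equation}\label{condE}
\sup_{j\in\no}\ 2^{j(s_2-s_1)}\,\alpha_j\,\varphi_1(2^{-j})^{\varrho-1}<\infty,
\end{equation}
and $q_1\le q_2$ in case of $s_1=s_2$.
\end{theorem}

\begin{proof}
Condition \eqref{condE} means $K_\infty<\infty$, so the necessity is Lemma~\ref{lem-nec}. For the sufficiency recall that $\sigma\ge0$. Let $\|\lambda\,|\,\fa{q_1}\|\le1$, let $P$ have level $\nu$, and put
\[
g=\sup_{j\ge\nu_+}g_j,\qquad G=\big\|\{2^{-j\sigma}g_j\}_{j\ge\nu_+}\,|\,\ell_{q_2}\big\| .
\]
Then $\av{g}{p_1,P}\le\phi_\nu^{-1}$, and we have to show $\varphi_2(2^{-\nu})\av{G}{p_2,P}\lesssim K_\infty$.

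\emph{Step 1.} Let $p_1\ge p_2$. If $\sigma>0$, then $G\lesssim\beta_{\nu_+}g$. If $\sigma=0$, then $G\le\|\{g_j\}_{j\ge\nu_+}\,|\,\ell_{q_1}\|$ and $\beta_{\nu_+}=1$. In both cases H\"older's inequality gives $\varphi_2(2^{-\nu})\av{G}{p_2,P}\lesssim\gamma_\nu\beta_{\nu_+}\le K_\infty$.

\emph{Step 2.} Let $p_1<p_2$ and put $D=K_\infty/\gamma_\nu$. We claim that
\begin{equation}\label{hed}
G\lesssim D\,g^\varrho\qquad\text{on }P .
\end{equation}
Since $\varrho p_2=p_1$, this yields the desired bound
\[
\varphi_2(2^{-\nu})\av{G}{p_2,P}\lesssim\varphi_2(2^{-\nu})\,D\,\av{g}{p_1,P}^\varrho\le\gamma_\nu D=K_\infty .
\]
For $j\ge\nu_+$ we have $\beta_j\le D$, so \eqref{sup} gives $g_j\le\phi_j^{-1}\le(2^{j\sigma}D)^{1/(1-\varrho)}$. Hence
\[
2^{-j\sigma}g_j\le\min\Big(2^{-j\sigma}g,\ 2^{j\sigma\varrho/(1-\varrho)}D^{1/(1-\varrho)}\Big).
\]
Let $\sigma>0$ and $0<g(x)<\infty$. The first term decreases geometrically in $j$ and the second increases geometrically. They coincide at the real number $j$ with $2^{j\sigma}=g(x)^{1-\varrho}/D$, where their value is $Dg(x)^\varrho$. Summing on both sides of this point proves \eqref{hed}.

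If $\sigma=0$, then $\phi_j^{\varrho-1}\le D$ shows that $\inf\varphi_1>0$. So \eqref{intc} fails for $\varphi_1$, whence $q_1=\infty$ and then $q_2=\infty$. Thus $G=g\le g^\varrho\sup_j\phi_j^{\varrho-1}\le Dg^\varrho$.
\end{proof}

\begin{remark}
The splitting in Step~2 goes back to Hedberg \cite{hed}, and in the form of Oru's inequality it is also used in \cite{hlms}. There it is combined with a single global embedding into a space $F^{s}_{\infty,\infty}(\rd)$, which causes the loss in \eqref{old}. Here the pointwise bound for $g_j$ is adapted to the cube $P$.
\end{remark}

\begin{example}
Let $p_1<p_2$, $p_1\le u<\infty$ and $b,c>0$. Assume that $\varphi_1(t)\sim t^{d/u}|\log t|^b$ and $\varphi_2(t)\sim\varphi_1(t)^\varrho|\log t|^c$ near $0$, and that $\varphi_2(t)=\varphi_1(t)^\varrho$ for $t\ge1$. Let $s_1-s_2=(1-\varrho)d/u$. Then $\alpha_j\sim(1+j)^c$ and $\beta_j\sim(1+j)^{-b(1-\varrho)}$, so the embedding holds if, and only if, $c\le b(1-\varrho)$. Condition \eqref{old} is never satisfied here, since $\mathsf r\le u$.
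\end{example}

\subsection{Embeddings within the scale $\Bf(\rd)$}

By \cite[Corollary~4.25]{hlms}, the condition $\{\alpha_j\beta_j\}_j\in\ell_{q_2}$ is sufficient for
\begin{equation}\label{BB}
\Ba(\rd)\eb\Bb(\rd),
\end{equation}
and $\{\alpha_j\beta_j\}_j\in\ell_\infty$ is necessary. In the characterisation we have to single out the situation
\begin{equation}\label{crit}
p_1<p_2,\qquad s_1-\frac d{p_1}=s_2-\frac d{p_2}\qquad\text{and}\qquad\varrho\,q_2<q_1<\infty .
\end{equation}

\begin{theorem}\label{thm-B}
Let $s_i\in\real$, $0<p_i<\infty$, $0<q_i\le\infty$ and $\varphi_i\in\mathcal G_{p_i}$, $i=1,2$. Let $\frac1r=(\frac1{q_2}-\frac\varrho{q_1})_+$, and let $K_r$ be given by \eqref{Kr}.
\begin{enumerate}[\bfseries\upshape (i)]
\item If \eqref{crit} is not satisfied, then \eqref{BB} holds if, and only if, $K_r<\infty$.
\item If \eqref{crit} is satisfied, then \eqref{BB} holds if, and only if, \eqref{Lam} holds. The condition $K_r<\infty$ is still sufficient. It is also necessary if, for some $c,\varepsilon>0$,
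\begin{equation}\label{gap}
\varphi_1(2^{-j-i})\ge c\,2^{-i(d/p_1-\varepsilon)}\varphi_1(2^{-j}),\qquad i,j\in\no .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of \eqref{BB} and \eqref{Lam} is Proposition~\ref{prop-red}. It remains to prove the assertions about $K_r$.

\emph{Step 1.} Let $K_r<\infty$ and $\|\lambda\,|\,\ba\|\le1$. For $P$ of level $\nu$ put $y_j=\phi_\nu\av{g_j}{p_1,P}$, so that $\|\{y_j\}_{j\ge\nu_+}\,|\,\ell_{q_1}\|\le1$. By H\"older's inequality if $\varrho=1$, and by \eqref{sup} if $\varrho<1$, we have $\av{g_j}{p_2,P}\le\av{g_j}{p_1,P}^\varrho\,\phi_j^{\varrho-1}$. Thus
\[
\varphi_2(2^{-\nu})\,2^{-j\sigma}\av{g_j}{p_2,P}\le\gamma_\nu\beta_jy_j^\varrho,
\]
and H\"older's inequality in $j$ gives $\|\lambda\,|\,\bb\|\le K_r$.

\emph{Step 2.} Assume \eqref{BB}. By Lemma~\ref{lem-nec} we have $K_\infty<\infty$, which settles the case $r=\infty$, that is, $q_1\le\varrho q_2$. Let $p_1\ge p_2$. Then either $\sigma>0$ and $K_r\sim K_\infty$, or $\sigma=0$, $q_1\le q_2$ and $r=\infty$. So we may assume $p_1<p_2$, in which case
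\begin{equation}\label{betaW}
\beta_j=2^{j(\delta-\sigma)}W_j^{1-\varrho}.
\end{equation}
If $\sigma>\delta$, then $\beta_{j+1}\le2^{\delta-\sigma}\beta_j$, and again $K_r\sim K_\infty$.

\emph{Step 3.} Let $p_1<p_2$ and $\sigma\le\delta$. Fix $\nu$ and a finite set $J$ of integers $j\ge\nu_+$. If $q_1<\infty$, assume that $J$ meets each $I_k$ at most once, so that
\begin{equation}\label{lac}
\sum_{j\in J,\ j\ge n}W_j^\eta\le C_\eta W_n^\eta\qquad\text{for all }n\in\zz,\ \eta>0 .
\end{equation}
Given $y_j\ge0$ with $\|\{y_j\}_{j\in J}\,|\,\ell_{q_1}\|\le1$, put
\[
h_j=c_0W_j,\qquad M_j=\max\big(1,(y_jW_\nu/W_j)^{p_1}\big)\le(W_\nu/W_j)^{p_1}\le2^{(j-\nu)d}.
\]
This family is $\nu$-admissible for a small $c_0>0$ depending only on $p_1$ and $q_1$. Indeed, \eqref{A1} is clear. Since $h_jM_j^{1/p_1}=c_0\max(W_j,y_jW_\nu)$, condition \eqref{A2} is immediate for $q_1=\infty$ and follows from \eqref{lac} otherwise. For $p_1<q_1<\infty$ and $n\ge\nu$ we get from \eqref{lac} that
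\[
\sum_{j\in J,\ j\ge n}h_j^{q_1}M_j\lesssim c_0^{q_1}W_\nu^{p_1}W_n^{q_1-p_1}\le c_0^{q_1}2^{(n-\nu)d}W_n^{q_1},
\]
which gives \eqref{A3}. Moreover, by \eqref{betaW},
\[
2^{\nu d/p_2}\varphi_2(2^{-\nu})\,2^{j(\delta-\sigma)}h_jM_j^{1/p_2}\ge c_0\gamma_\nu\beta_jy_j^\varrho .
\]
We use \eqref{Lam} and take the supremum over $y$. This gives
\[
\gamma_\nu\|\{\beta_j\}_{j\in J}\,|\,\ell_r\|\le C
\]
with $C$ independent of $\nu$ and $J$. For $q_1=\infty$ this is already $K_r<\infty$.

For $q_1<\infty$ and $N\ge\nu_+$, let $J$ consist of the last elements of the non-empty sets $I_k\cap[\nu_+,N]$. On $I_k$ we have $\beta_j\sim2^{j(\delta-\sigma)}2^{-k(1-\varrho)}$. So the $\ell_r$ quasi-norm of $\beta$ over each of these sets is comparable to its last term if $\sigma<\delta$. The same is true if $\sigma=\delta$ and \eqref{gap} holds, because then $W_{j+i}\le c^{-1}2^{-i\varepsilon}W_j$ and the $I_k$ have bounded length. Letting $N\to\infty$ we obtain $K_r<\infty$.
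\end{proof}

Now we turn to the limiting case for the spaces $B^{s,\tau}_{p,q}(\rd)$. For $\tau_1<\frac1{p_1}$ the sufficiency in the following result is contained in \cite[Theorem~2.5]{yhsy}, where the necessity was left open, cf. also \cite{ghs}.

\begin{corollary}\label{cor-tau}
Let $0<p_1<p_2<\infty$, $0<\tau_1\le\frac1{p_1}$, $\tau_2=\frac{p_1}{p_2}\tau_1$ and
\[
s_1-\frac d{p_1}+d\tau_1=s_2-\frac d{p_2}+d\tau_2 .
\]
Then $B^{s_1,\tau_1}_{p_1,q_1}(\rd)\eb B^{s_2,\tau_2}_{p_2,q_2}(\rd)$ if, and only if, $q_1\le\frac{p_1}{p_2}\,q_2$.
\end{corollary}

\begin{proof}
Here $\gamma_\nu=\beta_j=1$ for all $\nu$ and $j$, and $\sigma<\delta$. By Theorem~\ref{thm-B}(i) the embedding holds if, and only if, $r=\infty$.
\end{proof}

The next example shows that the case \eqref{crit} is a true exception, and that \eqref{A3} cannot be omitted.

\begin{example}
Let $p_1<p_2$, $\sigma=\delta$ and $\varphi_i(t)=\min(t^{d/p_i},1)$. Then $K_r<\infty$ means $q_2\ge q_1/\varrho$. However, \eqref{BB} holds if, and only if,
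\[
q_2\ge\begin{cases}q_1p_2/p_1,&q_1\le p_1,\\ p_2,&p_1\le q_1\le p_2,\\ q_1,&p_2\le q_1 .\end{cases}
\]
To see this, note that $W_j=1$ for $j\ge0$, and that $W_\nu=N^{1/p_1}$ with $N=2^{-\nu d}$ for $\nu<0$. Condition \eqref{Lam} says that $\Lambda_\nu\lesssim1$ for $\nu\ge0$ and $\Lambda_\nu\lesssim N^{1/p_2}$ for $\nu<0$. The first requirement is equivalent to $q_1\le q_2$, by \eqref{A2} and the choice $M_j=1$. For $\nu<0$ the family with $h_j=M_j=1$ on $\lfloor N^{\min(1,q_1/p_1)}\rfloor$ levels is admissible, which forces $q_2\ge\min(p_2,q_1/\varrho)$.

For the converse only the case $p_1<q_1$, $\max(q_1,p_2)\le q_2<\infty$ is not covered by $K_r<\infty$. By \eqref{A3} with $n=0$, the levels with $M_j\le N$ satisfy
\[
\sum h_j^{q_2}M_j^{q_2/p_2}\le N^{q_2/p_2-1}\sum h_j^{q_1}M_j\le N^{q_2/p_2}.
\]
For the other levels $h_jM_j^{1/p_2}\le N^{1/p_2-1/p_1}h_jM_j^{1/p_1}$, and \eqref{A2} applies.
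\end{example}

\subsection{Franke-Jawerth embeddings}\label{sec-FJ}

It remains to consider the embeddings
\begin{align}
\Fa(\rd)&\eb\Bb(\rd),\label{FB}\\
\Ba(\rd)&\eb\Fb(\rd).\label{BF}
\end{align}
For the classical spaces they go back to Jawerth \cite{jaw} and Franke \cite{fra}. For results with power functions $\varphi_i$ we refer to \cite{hs14,yhsy}. By Lemma~\ref{lem-nec} neither embedding holds if $s_1<s_2$.

\begin{theorem}\label{thm-FJ}
Let $s_i\in\real$, $0<p_i<\infty$, $0<q_i\le\infty$ and $\varphi_i\in\mathcal G_{p_i}$, $i=1,2$.
\begin{enumerate}[\bfseries\upshape (i)]
\item Let $s_1>s_2$. Then \eqref{FB} is equivalent to \eqref{BB} with $q_1$ replaced by $p_1$, and \eqref{BF} is equivalent to \eqref{BB} with $q_2$ replaced by $p_2$.
\item Let $s_1=s_2$. Then \eqref{FB} holds if, and only if, $K_\infty<\infty$ and $q_2\ge\max(p_2,q_1)$.
\item Let $s_1=s_2$. Then \eqref{BF} holds if, and only if,
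\begin{align}
&K_\infty<\infty\quad\text{and}\quad q_1\le\min(p_1,q_2),\label{alt1}\\
\text{or}\qquad&q_2=\infty,\quad\inf\varphi_1>0\quad\text{and}\quad\sup\varphi_2<\infty .\label{alt2}
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1.} Part (i) follows from Proposition~\ref{prop-fine} and $f^{s,\varphi}_{p,p}=b^{s,\varphi}_{p,p}$.

Concerning (ii), the proof of Theorem~\ref{thm-E} does not use \eqref{intc} for $\varphi_2$. So $K_\infty<\infty$ implies $\fa{q_1}\eb\fb{q_1}$, and \eqref{bfb} gives the sufficiency. Conversely, by Lemma~\ref{lem-nec} we only have to show $q_2\ge p_2$. Let $R_1,\dots,R_n$, $n=2^{kd}$, be the subcubes of $Q_{0,0}$ of level $k$. Put $g_{k+i}=\chi_{R_i}$ for $1\le i\le n$, and $g_j=0$ otherwise. The source quasi-norm is at most $1$, and the target quasi-norm is at least $n^{1/q_2-1/p_2}$. Hence $q_2\ge p_2$.

\emph{Step 2.} We prove the sufficiency in (iii). Under \eqref{alt2} it follows from \eqref{sup}. Assume \eqref{alt1} and put $u=q_1$. Let $\|\lambda\,|\,\ba\|\le1$, with finitely many non-zero levels. Let $P$ have level $\nu$, and let $G=(\sum_{j\ge\nu_+}g_j^u)^{1/u}$. As $u\le q_2$, it suffices to bound $\varphi_2(2^{-\nu})\av{G}{p_2,P}$. Minkowski's inequality gives $\av{G}{p_1,P}\le\phi_\nu^{-1}$, which settles the case $p_1\ge p_2$.

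Let $p_1<p_2$ and $H=1/\inf\varphi_1$. Then $\gamma_\nu H^{1-\varrho}\le K_\infty$. For a cube $Q$ of level $j\ge0$ we have
\[
\sum_{k\ge j}\av{g_k}{u,Q}^u\le\sum_{k\ge j}\av{g_k}{p_1,Q}^u\le H^u .
\]
So Lemma~\ref{lem-GN} with $c_j=g_j^u$ gives $\int_PG^{w+u}\le(1+\frac wu)H^u\int_PG^w$ for all $w>0$. We apply this $n$ times, starting from $w=p_1$, where $p_1+nu\ge p_2$. Since
\[
G^{p_2}\le H^{p_2-p_1}\big(G^{p_1}+H^{-nu}G^{p_1+nu}\big),
\]
we obtain $\av{G}{p_2,P}\lesssim H^{1-\varrho}\av{G}{p_1,P}^\varrho$. Hence $\varphi_2(2^{-\nu})\av{G}{p_2,P}\lesssim K_\infty$.

\emph{Step 3.} Assume \eqref{BF} with $s_1=s_2$. If $q_1\le p_1$, then \eqref{alt1} follows from Lemma~\ref{lem-nec}. Let $q_1>p_1$. Take $P$ of level $\nu$ and integers $\mu\ge\nu_+$, $L\ge8$, $k\ge1$. Put $N=2^{kd}$ and $j_i=\mu+ik$. For $1\le i\le LN$ let $E_i$ be the union of the lower left corner subcubes of level $j_i$ of all subcubes of $P$ of level $j_{i-1}$. Let $g_{j_i}=\chi_{E_i}$, and $g_j=0$ otherwise.

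If $S\subset P$ has level $n\le j_{i-1}$, then $\av{g_{j_i}}{p_1,S}=N^{-1/p_1}$. There is at most one $i$ with $j_{i-1}<n\le j_i$, and in that case $n>\mu$. Hence
\[
\|\lambda\,|\,\ba\|\lesssim\phi_\nu(LN)^{1/q_1}N^{-1/p_1}+\phi_\mu .
\]
The sets $E_i$ are determined by disjoint blocks of binary digits. So they are independent, each of probability $1/N$, for the normalised measure on $P$. Thus $\sum_i\chi_{E_i}$ has mean $L$ and variance at most $L$. By Chebyshev's inequality it is at least $L/2$ on half of $P$, and therefore $\|\lambda\,|\,\fb{q_2}\|\gtrsim\varphi_2(2^{-\nu})L^{1/q_2}$. Letting $k\to\infty$ we find
\[
\varphi_2(2^{-\nu})L^{1/q_2}\lesssim\varphi_1(2^{-\mu})
\]
for all $\nu\in\zz$, $\mu\ge\nu_+$ and $L\ge8$. This implies \eqref{alt2}.
\end{proof}

\begin{example}
Let the parameters be as in Corollary~\ref{cor-tau}, with $\tau_1<\frac1{p_1}$. Then $s_1>s_2$, and we obtain
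\begin{align*}
F^{s_1,\tau_1}_{p_1,q_1}(\rd)\eb B^{s_2,\tau_2}_{p_2,q_2}(\rd)\quad&\text{if, and only if,}\quad q_2\ge p_2,\\
B^{s_1,\tau_1}_{p_1,q_1}(\rd)\eb F^{s_2,\tau_2}_{p_2,q_2}(\rd)\quad&\text{if, and only if,}\quad q_1\le p_1 .
\end{align*}
For $\tau_1=\tau_2=0$ the sharp conditions are $q_2\ge p_1$ and $q_1\le p_2$, cf. \cite{st95}. So $p_1$ and $p_2$ exchange their roles as soon as $\tau_1>0$.
\end{example}

\subsection{Embeddings into $L_\infty(\rd)$ and $C(\rd)$}

The corresponding problem for $\Nf(\rd)$ was solved in \cite{hms23}. For $\Ef(\rd)\eb C(\rd)$ it is known that $\{2^{-js}\varphi(2^{-j})^{-1}\}_j\in\ell_1$ is sufficient and that $\{2^{-js}\varphi(2^{-j})^{-1}\}_j\in\ell_{p'}$ is necessary, see \cite[Proposition~4.29, Lemma~4.30]{hlms}. Here $\frac1{p'}=(1-\frac1p)_+$. We shall use the classical embeddings $B^{d/p}_{p,q}(\rd)\eb C(\rd)$ for $q\le1$ and $F^{d/p}_{p,q}(\rd)\eb C(\rd)$ for $p\le1$, cf. \cite{st95}.

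\begin{theorem}\label{thm-C}
Let $s\in\real$, $0<p<\infty$, $0<q\le\infty$ and $\varphi\in\Gp$. Put $\kappa=q$ if $A=B$, and $\kappa=p$ if $A=F$.
\begin{enumerate}[\bfseries\upshape (i)]
\item One has $\Af(\rd)\eb L_\infty(\rd)$ if, and only if,
\begin{align*}
&s\ne\frac dp\quad\text{and}\quad\sum_{j=0}^\infty\frac{2^{-js}}{\varphi(2^{-j})}<\infty,\\
\text{or}\qquad&s=\frac dp,\quad\kappa>1\quad\text{and}\quad\sum_{j=0}^\infty\frac{2^{-js}}{(j+1)^{1/\kappa}\,\varphi(2^{-j})}<\infty,\\
\text{or}\qquad&s=\frac dp\quad\text{and}\quad\kappa\le1 .
\end{align*}
\item One has $\Af(\rd)\eb C(\rd)$ if, and only if, $\Af(\rd)\eb L_\infty(\rd)$ and we are not in the situation
\begin{equation}\label{exc}
s=\frac dp,\quad\kappa\le1,\quad\lim_{t\to0}t^{-d/p}\varphi(t)<\infty,\quad\lim_{t\to\infty}t^{-d/p}\varphi(t)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W_j$ and $I_k$ be given by \eqref{W}, and put
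\[
\Sigma=\sum_{k\ge0}\Sigma_k,\qquad\Sigma_k=2^{-k}\big\|\{2^{j(d/p-s)}\}_{j\in I_k}\,|\,\ell_{\kappa'}\big\| .
\]
We first show that the embedding into $L_\infty(\rd)$ is equivalent to $\Sigma<\infty$.

\emph{Step 1.} Let $\|\lambda\,|\,\af\|\le1$ and $x\in\rd$. Choose $c>1$ such that all wavelets with indices $j,m$ are supported in the dilated cube $cQ_{j,m}$. For each $j\in\no$ there are boundedly many $m$ with $x\in cQ_{j,m}$. Let $m_j$ be one of them with the largest $|\lambda_{j,m}|$, and put $R_j=Q_{j,m_j}$ and $y_j=2^{j(s-d/p)}|\lambda_{j,m_j}|$. We claim that
\begin{equation}\label{tail}
\|\{y_j\}_{j\ge\nu}\,|\,\ell_\kappa\|\lesssim W_\nu,\qquad\nu\in\no .
\end{equation}
The cubes $R_j$, $j\ge\nu$, lie in boundedly many cubes $P$ of level $\nu$. So for $A=B$ the claim follows from \eqref{bW}. For $A=F$ note that the sets $R_j\setminus\bigcup_{i\ge1}R_{j+2i}$ have measure at least $\frac23|R_j|$, and are pairwise disjoint for $j$ of fixed parity. Hence
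\[
\sum_{j\ge\nu,\ R_j\subset P}y_j^p\le3\int_P\sup_{j\ge\nu}(2^{js}\lambda_j)^p\le3W_\nu^p,
\]
which proves \eqref{tail}.

By \eqref{tail} with $\nu=\min I_k$ and H\"older's inequality, $\sum_{j\in I_k}|\lambda_{j,m_j}|\lesssim\Sigma_k$ uniformly in $x$. Thus, if $\Sigma<\infty$, the wavelet series of any $f\in\Af(\rd)$ converges absolutely and boundedly, and $\|f\,|\,L_\infty(\rd)\|\lesssim\Sigma\,\|f\,|\,\Af(\rd)\|$.

\emph{Step 2.} Fix $\omega$ as in Theorem~\ref{thm-wav}(ii) with $\omega(0)=1$, for instance a suitable high derivative of a test function. Let $y_j\ge0$ be finitely supported with $\|\{y_j\}_{j\in I_k}\,|\,\ell_\kappa\|\le2^{-k}$ for all $k$. Put $\lambda_{j,\one}=2^{j(d/p-s)}y_j$, and let all other coefficients vanish. The cubes $Q_{j,\one}$ are pairwise disjoint, so the $f^{s,\varphi}_{p,q}$ quasi-norm of $\lambda$ equals its $b^{s,\varphi}_{p,p}$ quasi-norm. In both cases \eqref{bW} gives
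\[
\|\lambda\,|\,\af\|\le\sup_{\nu\ge0}W_\nu^{-1}\|\{y_j\}_{j\ge\nu}\,|\,\ell_\kappa\|\lesssim1 .
\]
The continuous function $f=\sum_j\lambda_{j,\one}\,\omega(2^j\cdot)$ therefore satisfies $\|f\,|\,\Af(\rd)\|\lesssim1$, while $f(0)=\sum_j2^{j(d/p-s)}y_j$. The supremum of the last sum over all such $y$ is $\Sigma$. So the embedding into $L_\infty(\rd)$ implies $\Sigma<\infty$.

\emph{Step 3.} We evaluate $\Sigma$. If $s\ne\frac dp$, then the $\ell_{\kappa'}$ and $\ell_1$ norms of the geometric sequence $2^{j(d/p-s)}$ over any interval are comparable. Hence $\Sigma\sim\sum_j2^{j(d/p-s)}W_j=\sum_j2^{-js}\varphi(2^{-j})^{-1}$. If $s=\frac dp$ and $\kappa\le1$, then $\Sigma\le2$. Let $s=\frac dp$ and $\kappa>1$, and put $N_k=\#I_0+\dots+\#I_k$. Since $(\#I_k)^{1/\kappa'}\le N_k^{1/\kappa'}\le\sum_{l\le k}(\#I_l)^{1/\kappa'}$, we get
\[
\Sigma\sim\sum_k2^{-k}N_k^{1/\kappa'}\sim\sum_k2^{-k}\sum_{0\le j<N_k}(j+1)^{-1/\kappa}\sim\sum_j(j+1)^{-1/\kappa}W_j .
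\]
This proves (i).

\emph{Step 4.} Let $\Sigma<\infty$. Each level of the wavelet series of $f\in\Af(\rd)$ is a bounded Lipschitz function. If $s>\frac dp$, then the series of the levels converges uniformly, since $|\lambda_{j,m}|\lesssim2^{j(d/p-s)}$ by \eqref{sup}. If $W_j\to0$, then all $I_k$ are finite, and the series converges uniformly along these blocks by Step~1. In both cases $f\in C(\rd)$.

Otherwise $s\le\frac dp$ and $\inf_jW_j>0$. Then some $I_k$ is infinite, and $\Sigma<\infty$ forces $s=\frac dp$ and $\kappa\le1$. If in addition $\sup_\nu W_\nu<\infty$, then $\varphi(t)\sim t^{d/p}$ and the classical result applies. The only remaining case is \eqref{exc}, that is, $\inf_jW_j>0$ and $W_\nu\to\infty$ as $\nu\to-\infty$.

In that case choose natural numbers $n_1<n_2<\dots$ with $W_{-n_k}\ge k^{1/\kappa}$, and put $z_k=2^{n_k}\one$. Let $\lambda$ equal $1$ on the disjoint cubes $S_k=z_k+Q_{k,\one}$, $k\in\nat$, and $0$ elsewhere. A dyadic cube $P$ containing exactly $n$ of them contributes $n^{1/\kappa}/W_{j_P}$ to $\|\lambda\,|\,\af\|$. This is bounded for $n=1$. If $n\ge2$, then $P$ contains $S_l$ and $S_k$ for some $l<k$ with $k\ge n$. Then $\ell(P)>2^{n_k}$, so $W_{j_P}\ge n^{1/\kappa}$. Hence $\lambda\in\af$, and
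\[
f=\sum_{k\ge1}\omega\big(2^k(\cdot-z_k)\big)\in\Af(\rd).
\]
This continuous function satisfies $f(z_k)=1$ and $f(z_k+2^{-k}\one)=0$ for all $k$. So it is not uniformly continuous.
\end{proof}

\begin{remark}
For $s=\frac dp$ and $p>1$, the criterion for $\Ef(\rd)$ says that $\{2^{-js}\varphi(2^{-j})^{-1}\}_j$ belongs to the Lorentz space $\ell_{p',1}$. This lies strictly between the spaces $\ell_1$ and $\ell_{p'}$ of the earlier results. For example, if $\varphi(t)\sim t^{d/p}|\log t|^{1/p'}(\log|\log t|)^c$ near $0$, then $\mathcal E^{d/p}_{\varphi,p,q}(\rd)\eb C(\rd)$ if, and only if, $c>1$.
\end{remark}

\begin{remark}
Let $0<p\le1$ and $p<v<\infty$, and let $\varphi(t)=t^{d/p}$ for $t\le1$ and $\varphi(t)=t^{d/v}$ for $t>1$. Then $\mathcal E^{d/p}_{\varphi,p,q}(\rd)$ is embedded into $L_\infty(\rd)$, but not into $C(\rd)$. So the assumption $\lim_{t\to\infty}t^{-d/p}\varphi(t)>0$ in the limiting case of \cite[Proposition~4.31(i)]{hlms} is superfluous for $L_\infty(\rd)$, as expected in \cite[Remark~4.33]{hlms}, whereas for $C(\rd)$ it cannot be dropped.
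\end{remark}

\end{document}
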